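\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\pp}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of global existence for the Kirchhoff equation with lacunary data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino proved that the Kirchhoff equation has a global weak solution, with constant energy, for every spectral gap datum in the energy space. We give a short and self-contained proof of their theorem.

Conservation of energy bounds the high frequencies of a solution, at each time, by the error in its low frequencies. One application of Gronwall's lemma then shows that the Galerkin approximations converge. The same computation gives uniqueness and continuous dependence within the class of weak solutions that satisfy the energy inequality.

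\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35L72, 35D30.
\end{abstract}

\section{Introduction}

Given a positive self-adjoint operator $A$ on a real Hilbert space $H$, and a function $m$ bounded from below by a positive constant, we study the equation
\begin{equation}
u''(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0,
\label{K:eqn}
\end{equation}
together with the initial conditions
\begin{equation}
u(0)=u_{0},\qquad\qquad u'(0)=u_{1}.
\label{K:data}
\end{equation}
For $A=-\partial_{x}^{2}$ on an interval and $m$ affine, this is Kirchhoff's model of a vibrating string. If $M(\sigma):=\int_{0}^{\sigma}m(s)\,ds$, then regular solutions obey the energy equality
\begin{equation}
|u'(t)|^{2}+M\left(|A^{1/2}u(t)|^{2}\right)=|u_{1}|^{2}+M\left(|A^{1/2}u_{0}|^{2}\right),
\label{eqn:energy}
\end{equation}
which makes sense in the \emph{energy space} $D(A^{1/2})\times H$.

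The classical local theory, from Bernstein~\cite{Bernstein} to Arosio and Panizzi~\cite{AP}, needs data in the smaller space $D(A^{3/4})\times D(A^{1/4})$. Below that level the coefficient of $Au$ in (\ref{K:eqn}) may fail to be Lipschitz continuous in time, and linear equations with rough coefficients can be ill-posed in Sobolev spaces~\cite{DGCS}.

\pp{Spectral gap data}

Manfrin~\cite{Manfrin} found that long gaps in the spectrum of regular data lead to global solutions, and this was developed in~\cite{Hirosawa,GG-gap}. Ghisi and Gobbino~\cite{GG} then obtained global weak solutions for a class of such data in the energy space. Every finite-energy datum is a sum of two elements of their class. More recently, Campos, Killip and Visan~\cite{CKV} reached all data in the energy space for Pohozaev's special nonlinearities, by means of additional conservation laws.

For a general $m$, the only proof of the theorem of~\cite{GG} that we know is the original one. It splits the Galerkin approximations at a frequency $\lambda_{k}$ and has three stages. First, the time derivative of the low-frequency part of $|A^{1/2}u|^{2}$ is estimated. This bound is then used in a differential inequality for a modified Hamiltonian of the high frequencies. Finally, the outcome enters as a source term in a second differential inequality, for the difference of the low frequencies of two approximations.

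\pp{Our contribution}

We prove the same theorem without the first two stages, and we reduce the third to the usual stability estimate for a Lipschitz ordinary differential equation. Only the Cauchy--Lipschitz theorem and Gronwall's lemma are needed. There is no compactness argument, and the only energy that we differentiate is the conserved one. The proof also covers the extensions indicated in~\cite{GG}, and it partly answers the questions on uniqueness and continuous dependence raised there (Proposition~\ref{prop:uniq}).

\pp{Overview of the technique}

We compare the $n$-th Galerkin approximation with the $k$-th one, where $n\geq k$. Let $d(t)$ be the distance between their first $k$ modes. Let $r(t)$ be the \emph{squared} norm of the remaining modes of the $n$-th approximation, and let $R_{k}$ be the squared norm of the corresponding tail of the datum.

The two approximations have the same energy up to $O(R_{k})$, and the $k$-th one keeps all its energy in the first $k$ modes. Hence the other one has at most $O(d+R_{k})$ left for its high modes. On the other hand, the high modes act on the low ones only through $|A^{1/2}u|^{2}$, to which they contribute at most $r$. In symbols,
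$$r\lesssim d+R_{k},\qquad\qquad d'\lesssim\lambda_{k}(d+r).$$
It follows that $d+r\lesssim R_{k}\exp(C\lambda_{k}t)$, and the spectral gap condition makes this small for suitable $k$.

The Galerkin scheme, the frequency splitting and the aim of proving a Cauchy property come from~\cite{GG}. So do the bounds (\ref{est:E}) below, whose middle term is the modified Hamiltonian of that paper. The new step is to bound this term by the conservation laws of the two approximations, without following its evolution. Controlling a rough solution through its energy and a smooth competitor is the principle behind weak-strong uniqueness, as in Dafermos~\cite{Dafermos} and DiPerna~\cite{DiPerna}. For strong solutions of (\ref{K:eqn}), comparison with solutions having finitely many modes appears in~\cite{GG-almost}.

\pp{Structure of the paper}

Section~\ref{sec:statements} contains the definitions and the results. The existence theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} deals with uniqueness and continuous dependence.

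\section{Statements}\label{sec:statements}

Our setting is that of~\cite{GG}. The real Hilbert space $H$ has an orthonormal basis $\{e_{i}\}_{i\geq 1}$, and the self-adjoint operator $A$ satisfies
$$Ae_{i}=\lambda_{i}^{2}e_{i},\qquad\qquad 0<\lambda_{1}\leq\lambda_{2}\leq\cdots,\qquad\qquad\lambda_{i}\to+\infty.$$

\begin{defn}[Global weak solutions]\label{defn:weak}
A function $u$ in $C^{0}([0,+\infty),D(A^{1/2}))\cap C^{1}([0,+\infty),H)$ is a \emph{global weak solution} of (\ref{K:eqn}) if
\begin{equation}
\int_{0}^{T}\langle u',\varphi'\rangle\,dt=
\int_{0}^{T}m\left(|A^{1/2}u|^{2}\right)\langle A^{1/2}u,A^{1/2}\varphi\rangle\,dt
\label{eqn:weak}
\end{equation}
whenever $T>0$ and $\varphi\in C^{0}([0,T],D(A^{1/2}))\cap C^{1}([0,T],H)$ vanishes at $0$ and at $T$.
\end{defn}

\begin{defn}[Spectral gap data]\label{defn:SG}
A pair $(u_{0},u_{1})\in D(A^{1/2})\times H$ belongs to $\SG(A)$ if its tails
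$$R_{k}:=\sum_{i>k}\left(\lambda_{i}^{2}\langle u_{0},e_{i}\rangle^{2}+\langle u_{1},e_{i}\rangle^{2}\right)$$
satisfy, for infinitely many positive integers $k$, the inequality
\begin{equation}
R_{k}\exp(k\lambda_{k})\leq k^{-2}.
\label{hp:SG}
\end{equation}
\end{defn}

The following is~\cite[Theorem~2.4]{GG}.

\begin{thm}[Global existence]\label{thm:main}
Let $H$ and $A$ be as above, and let $m\in C^{1}([0,+\infty))$ satisfy $\inf m>0$. Then for every $(u_{0},u_{1})\in\SG(A)$ there is a global weak solution of (\ref{K:eqn}) that satisfies (\ref{K:data}), and satisfies (\ref{eqn:energy}) for all $t\geq 0$.
\end{thm}

Our proof has the following by-product. We say that a weak solution satisfies the \emph{energy inequality} if the left-hand side of (\ref{eqn:energy}) never exceeds its value at $t=0$.

\begin{prop}[Uniqueness and continuous dependence]\label{prop:uniq}
Under the assumptions of Theorem~\ref{thm:main}, let $u$ be the solution constructed in its proof. Let $\{w_{j}\}$ be global weak solutions of (\ref{K:eqn}) that satisfy the energy inequality, and suppose that $(w_{j}(0),w_{j}'(0))\to(u_{0},u_{1})$ in the energy space.

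Then $(w_{j},w_{j}')\to(u,u')$ in the energy space, uniformly on bounded time intervals. In particular, $u$ is the only global weak solution with data $(u_{0},u_{1})$ that satisfies the energy inequality.
\end{prop}

\begin{rmk}[Weaker assumptions]\label{rmk:ext}
The proof of Theorem~\ref{thm:main} also gives the extensions described in~\cite[Remarks~2.5--2.7]{GG}.
\begin{itemize}
\item About $m$, it uses only that $m$ is positive and locally Lipschitz continuous, and that $M(\sigma)\to+\infty$ as $\sigma\to+\infty$.
\item About the data, it uses only that $\liminf_{k}R_{k}\exp(\beta\lambda_{k})=0$ for every $\beta>0$.
\item The operator can be any nonnegative self-adjoint operator. In that case $\{\lambda_{k}\}$ is an increasing unbounded sequence of positive numbers, $P_{k}$ below is the spectral projection of $A^{1/2}$ on $[0,\lambda_{k}]$, and $R_{k}$ is defined by (\ref{defn:z0}). Problem (\ref{eqn:zk}) is then an ordinary differential equation in a Hilbert space, whose right-hand side is still Lipschitz continuous on bounded sets.
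\end{itemize}
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\pp{Notation and elementary estimates}

Let $X:=H\times H$, with norm $\|(x,y)\|^{2}:=|x|^{2}+|y|^{2}$. Let $P_{k}$ be the orthogonal projection of $H$ onto the span of $e_{1},\ldots,e_{k}$. Both $P_{k}$ and $A^{1/2}$ act on pairs componentwise. For $z=(x,y)\in X$ we set
$$E(z):=M(|x|^{2})+|y|^{2},\qquad\qquad f(z):=\left(y,\,-m(|x|^{2})\,x\right).$$
In the unknown $z=(A^{1/2}u,u')$, equation (\ref{K:eqn}) reads $z'=A^{1/2}f(z)$, and $E$ is its energy. The initial datum and its tails are
\begin{equation}
z_{0}:=(A^{1/2}u_{0},u_{1}),\qquad\qquad R_{k}=\|z_{0}-P_{k}z_{0}\|^{2}.
\label{defn:z0}
\end{equation}

Since $M(\sigma)\to+\infty$, the set $\{E\leq E(z_{0})\}$ lies in some ball $B:=\{\|z\|\leq\rho\}$. Clearly $P_{k}B\subseteq B$. On $[0,\rho^{2}]$ the function $m$ is Lipschitz continuous and lies between two positive constants. In particular, $E$ and $f$ are Lipschitz continuous on $B$. Moreover,
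\begin{align*}
E(z)-E(P_{k}z)&=|y-P_{k}y|^{2}+\int_{|P_{k}x|^{2}}^{|x|^{2}}m(s)\,ds,\\
P_{k}f(z)-f(P_{k}z)&=\left(0,\,\left[m(|P_{k}x|^{2})-m(|x|^{2})\right]P_{k}x\right),
\end{align*}
and $|x|^{2}-|P_{k}x|^{2}=|x-P_{k}x|^{2}$. We can therefore fix a Lipschitz constant $L\geq\max\{1,2\rho\}$ for $E$ and $f$ on $B$ so large that, for all $z\in B$ and all $k$,
\begin{gather}
L^{-1}\|z-P_{k}z\|^{2}\leq E(z)-E(P_{k}z)\leq L\|z-P_{k}z\|^{2},
\label{est:E}\\[0.5ex]
\|P_{k}f(z)-f(P_{k}z)\|\leq L\|z-P_{k}z\|^{2}.
\label{est:f}
\end{gather}

\pp{Galerkin approximations}

The space $P_{k}X$ is invariant under $f$ and $A^{1/2}$. For $k\geq 1$, let $z_{k}=(x_{k},y_{k})$ be the maximal solution in $P_{k}X$ of the ordinary differential equation
\begin{equation}
z_{k}'=A^{1/2}f(z_{k}),\qquad\qquad z_{k}(0)=P_{k}z_{0}.
\label{eqn:zk}
\end{equation}
The derivative of $E(z_{k})$ equals $2m(|x_{k}|^{2})\left(\langle x_{k},A^{1/2}y_{k}\rangle-\langle y_{k},A^{1/2}x_{k}\rangle\right)=0$, and so
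\begin{equation}
E(z_{k}(t))=E(P_{k}z_{0})\leq E(z_{0}).
\label{eqn:cons}
\end{equation}
Thus $z_{k}$ stays in $B$ and exists for all $t\geq 0$.

\pp{The comparison estimate}

We claim that, with $C:=2L^{3}$,
\begin{equation}
\|z_{n}(t)-z_{k}(t)\|^{2}\leq CR_{k}\exp(C\lambda_{k}t)
\qquad\forall n\geq k,\quad\forall t\geq 0.
\label{th:key}
\end{equation}
Fix $n\geq k$, and set
$$d(t):=\|P_{k}z_{n}(t)-z_{k}(t)\|,\qquad\qquad r(t):=\|z_{n}(t)-P_{k}z_{n}(t)\|^{2}.$$
By (\ref{eqn:cons}), the upper bound in (\ref{est:E}) and the Lipschitz continuity of $E$, at every time we have
\begin{equation}
E(z_{n})\leq E(z_{0})\leq E(P_{k}z_{0})+LR_{k}=E(z_{k})+LR_{k}\leq E(P_{k}z_{n})+L(d+R_{k}).
\label{est:chain}
\end{equation}
The lower bound in (\ref{est:E}) turns this into
\begin{equation}
r\leq L^{2}(d+R_{k}).
\label{est:r}
\end{equation}

The difference $P_{k}z_{n}-z_{k}$ vanishes at $t=0$, and its derivative is $A^{1/2}(P_{k}f(z_{n})-f(z_{k}))$. The operator $A^{1/2}$ has norm at most $\lambda_{k}$ on $P_{k}X$, while (\ref{est:f}) and (\ref{est:r}) give
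\begin{align*}
\|P_{k}f(z_{n})-f(z_{k})\|&\leq\|P_{k}f(z_{n})-f(P_{k}z_{n})\|+\|f(P_{k}z_{n})-f(z_{k})\|\\
&\leq Lr+Ld\leq C(d+R_{k}).
\end{align*}
Hence $d(t)\leq C\lambda_{k}\int_{0}^{t}(d(s)+R_{k})\,ds$, and Gronwall's lemma applied to $d+R_{k}$ yields
$$d(t)+R_{k}\leq R_{k}\exp(C\lambda_{k}t).$$
Finally, $d\leq 2\rho\leq L$, so that $\|z_{n}-z_{k}\|^{2}=d^{2}+r\leq(L+L^{2})(d+R_{k})\leq C(d+R_{k})$. This proves (\ref{th:key}).

\pp{Conclusion}

Fix $T>0$. If $k\geq CT$ satisfies (\ref{hp:SG}), then (\ref{th:key}) shows that $\|z_{n}-z_{k}\|^{2}\leq C/k^{2}$ on $[0,T]$ for all $n\geq k$. There are arbitrarily large such $k$, and so $\{z_{n}\}$ is a Cauchy sequence in $C^{0}([0,T],X)$.

The function $v_{n}(t):=P_{n}u_{0}+\int_{0}^{t}y_{n}(s)\,ds$ satisfies $(A^{1/2}v_{n},v_{n}')=z_{n}$. It is thus a classical solution of (\ref{K:eqn}) with data $(P_{n}u_{0},P_{n}u_{1})$, and an integration by parts shows that it satisfies (\ref{eqn:weak}). By the above, $v_{n}$ converges to a function $u$ in $C^{0}([0,T],D(A^{1/2}))\cap C^{1}([0,T],H)$ for every $T>0$. Letting $n\to+\infty$ in the initial conditions, in (\ref{eqn:weak}) and in the identity $E(z_{n}(t))=E(P_{n}z_{0})$, we find that $u$ satisfies (\ref{K:data}), (\ref{eqn:weak}) and (\ref{eqn:energy}).
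\qed

\section{Final comments}\label{sec:final}

\pp{Uniqueness and continuous dependence}

The comparison estimate never uses the equation for the high modes of $z_{n}$. It needs only the equation for the first $k$ modes and an upper bound on the energy, and this is why it applies to weak solutions.

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
Set $z:=(A^{1/2}u,u')$, $\zeta_{j}:=(A^{1/2}w_{j},w_{j}')$ and $\delta_{j}:=\|\zeta_{j}(0)-z_{0}\|$. By the energy inequality, the values $E(\zeta_{j}(t))$ are bounded uniformly in $j$ and $t$. We may thus choose the ball $B$ of Section~\ref{sec:proof} so large that it contains all the points $\zeta_{j}(t)$, and fix $L$ and $C$ accordingly.

Testing (\ref{eqn:weak}) with $\varphi(t)=\theta(t)e_{i}$, where $\theta$ is a scalar test function and $i\leq k$, we see that $P_{k}\zeta_{j}$ is of class $C^{1}$ and that $(P_{k}\zeta_{j})'=A^{1/2}P_{k}f(\zeta_{j})$. We now repeat the proof of (\ref{th:key}) with $\zeta_{j}$ in place of $z_{n}$. There are two changes: now $d(0)\leq\delta_{j}$, and the chain (\ref{est:chain}) begins with
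$$E(\zeta_{j}(t))\leq E(\zeta_{j}(0))\leq E(z_{0})+L\delta_{j}.$$
We obtain
$$r\leq L^{2}(d+R_{k}+\delta_{j}),\qquad\qquad d(t)\leq\delta_{j}+C\lambda_{k}\int_{0}^{t}(d(s)+R_{k}+\delta_{j})\,ds,$$
and hence
$$\|\zeta_{j}(t)-z_{k}(t)\|^{2}\leq C(R_{k}+2\delta_{j})\exp(C\lambda_{k}t).$$
Letting $n\to+\infty$ in (\ref{th:key}) gives the same bound for $z$, with $0$ in place of $\delta_{j}$. For every $k\geq CT$ that satisfies (\ref{hp:SG}) we conclude that
$$\limsup_{j\to+\infty}\,\sup_{t\in[0,T]}\|\zeta_{j}(t)-z(t)\|\leq\frac{2\sqrt{C}}{k}.$$
Since $k$ can be arbitrarily large, the left-hand side is zero. Uniqueness is the special case of a constant sequence $\{w_{j}\}$.
\end{proof}

\pp{Energy equality}

By Proposition~\ref{prop:uniq}, a global weak solution with data in $\SG(A)$ that satisfies the energy inequality also satisfies the energy equality. Our argument says nothing about weak solutions whose energy rises above its initial value. Whether such solutions exist, and with it the question of unconditional uniqueness in~\cite[Section~4]{GG}, is not settled here.

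\begin{thebibliography}{99}

\bibitem{AP} A.~Arosio, S.~Panizzi. On the well-posedness of the Kirchhoff string. \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 305--330.

\bibitem{Bernstein} S.~Bernstein. Sur une classe d'\'equations fonctionnelles aux d\'eriv\'ees partielles. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{4} (1940), 17--26.

\bibitem{CKV} L.~Campos, R.~Killip, M.~Visan. Existence and equicontinuity of solutions to the Kirchhoff--Pohozaev wave equation. arXiv:2608.25047 (2026).

\bibitem{DGCS} F.~Colombini, E.~De~Giorgi, S.~Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{6} (1979), 511--559.

\bibitem{Dafermos} C.~M.~Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} \textbf{70} (1979), 167--179.

\bibitem{DiPerna} R.~J.~DiPerna. Uniqueness of solutions to hyperbolic conservation laws. \emph{Indiana Univ. Math. J.} \textbf{28} (1979), 137--188.

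\bibitem{GG-gap} M.~Ghisi, M.~Gobbino. Spectral gap global solutions for degenerate Kirchhoff equations. arXiv:0807.4381 (2008).

\bibitem{GG} M.~Ghisi, M.~Gobbino. Global solutions to the Kirchhoff equation with spectral gap data in the energy space. arXiv:2208.05400 (2022).

\bibitem{GG-almost} M.~Ghisi, M.~Gobbino. Almost global existence for Kirchhoff equations around global solutions. arXiv:2302.09873 (2023).

\bibitem{Hirosawa} F.~Hirosawa. Global solvability for Kirchhoff equation in special classes of non-analytic functions. \emph{J. Differential Equations} \textbf{230} (2006), 49--70.

\bibitem{Manfrin} R.~Manfrin. On the global solvability of Kirchhoff equation for non-analytic initial data. \emph{J. Differential Equations} \textbf{211} (2005), 38--60.

\end{thebibliography}

\end{document}
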